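\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cd}{\slashed{\mathbf{c}}}
\newcommand{\Dirac}{\mathsf{D}}
\newcommand{\Ds}{\slashed{\mathsf{D}}}
\newcommand{\INT}{\mathcal{I}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
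\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The Supersymmetric Path Integral as a Limit of Mollified Wiener Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define the $\mathcal N=1/2$ supersymmetric path integral of a differential form on the loop space of a closed spin manifold by mollifying the form and integrating its top degree component against the Wiener measure. On all entire iterated integrals, the result is the Chern character of G\"uneysu and Ludewig. This removes the degree restriction from the comparison theorem of Hanisch and Ludewig. Moreover, every equivariantly closed form on the loop space is integrable and satisfies the Atiyah-Witten localization formula. No growth condition and no representation by iterated integrals is required for this.
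\end{abstract}

\section{Introduction}

Let $X$ be a closed Riemannian spin manifold of dimension $n$, with loop space $\L X$. Hanisch and Ludewig \cite{HL} proposed a stochastic interpretation of the path integral
\begin{equation}\label{Formal}
\INT(\theta)\stackrel{\text{formally}}{=}\int_{\L X}e^{-S-\omega}\wedge\theta
\end{equation}
of Atiyah and Bismut \cite{Atiyah,Bismut}, in which $S$ is the energy and $\omega$ the canonical two-form. Their integrands are the extended iterated integrals $\rho(\vartheta_1,\dots,\vartheta_N)$ of forms $\vartheta_a=\vartheta_a'+dt\wedge\vartheta_a''$, and they evaluate these on Brownian loops by Stratonovich integration. Their main theorem \cite[Thm.~4.10]{HL} identifies the outcome with the Chern character $\Ch_\Dirac$ of G\"uneysu and Ludewig \cite{GL}, provided that no two neighbours $\vartheta_a'$, $\vartheta_{a+1}'$ both have degree at least two. Their localization theorem \cite[Thm.~5.8]{HL} carries the same hypothesis, and for the Stratonovich integral, the comparison does fail without it (Remark~\ref{RemStrat}).

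In this paper we evaluate forms on Brownian loops in a way that respects the circle action. The hypothesis then disappears, and the domain of the integral grows beyond iterated integrals.

\paragraph{Definition of the path integral.}
A form with an integrable kernel has an unambiguous top degree component $\qq$ \cite{HL2}. A general form $\theta$ acquires a smooth kernel when it is pulled back along a smoothing map. We embed $X$ in $\R^d$, convolve loops at scale $\eps$, keep the Fourier modes up to order $M$, and retract to $X$. Denoting the smoothing by $J_{\eps,M}$ and the retraction by $\Pi$, we put
\begin{equation}\label{DefIntro}
\INT(\theta)=\lim_{\eps\to0}\lim_{M\to\infty}\int\qq\bigl(\Xi_\eps\wedge J_{\eps,M}^*\Pi^*\theta\bigr)\,\dd\W .
\end{equation}
Here $\W$ is the Wiener measure on continuous loops with its usual scalar curvature weight. The factor $\Xi_\eps$ is an equivariantly closed cut-off, equal to $1$ outside a set of measure $O(e^{-\kappa/\eps})$, which discards the loops that cannot be retracted. Before the limits are taken, \eqref{DefIntro} makes sense for \emph{every} $\theta\in\widehat\Omega(\L X)=\prod_\ell\Omega^\ell(\L X)$, and it vanishes on all equivariantly exact forms (Thm.~\ref{ThmSusy}).

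\paragraph{Relation to the Chern character.}
Our first main result, Thm.~\ref{ThmComparison}, is that
\begin{equation}\label{MainA}
\INT\bigl(\rho(c)\bigr)=\Ch_\Dirac(c)\qquad\text{for every entire chain }c .
\end{equation}
The integrands in \eqref{DefIntro} converge in $L^p(\W)$ for all $p<\infty$, and the limit does not depend on the embedding or the mollifier. Under the degree hypothesis of \cite{HL}, it is their Stratonovich integrand.

The mechanism is as follows. The covariance of the velocity is a delta function and that of the fermions is a sign function. Equivariant smoothing keeps the first proportional to the derivative of the second. A term with $k$ fermionic contractions between two neighbouring forms therefore gets the weight $\int_0^1\lambda^k\dd\lambda$, where the Stratonovich rule gives the weight $1$. With these weights, the contractions add up to the term of $\Ch_\Dirac$ that measures the non-multiplicativity of Clifford multiplication.

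\paragraph{Localization.}
Our second main result, Thm.~\ref{ThmLocalization}, is that
\begin{equation}\label{MainB}
\INT(\theta)=(2\pi)^{-n/2}\int_X\widehat A(X)\wedge\theta|_X\qquad\text{for every equivariantly closed }\theta\in\widehat\Omega(\L X),
\end{equation}
in even and odd dimensions. The equality already holds for small $\eps$ and large $M$. Together, \eqref{DefIntro}--\eqref{MainB} meet the three requirements for a path integral listed in \cite[\S1]{Survey}, on a domain containing all closed forms. We do not determine the full set of forms for which \eqref{DefIntro} converges. Also, our proof of \eqref{MainB} uses the local index theorem, so it does not reprove the latter.

\medskip

The closest later work is that of G\"uneysu and Miehe \cite{GM}, which follows \cite{BG}. They express $\Ch_\Dirac$ on every finite chain as the expectation of a sum of iterated It\^o integrals, and our limiting integrand is essentially theirs. In their formula, the correction terms of $\Ch_\Dirac$ are part of the input, and the integrand is attached to a chain. Here these terms are derived from the top degree functional, by a procedure that sees only the differential form. The localization formula was known for iterated integrals of entire cycles \cite{GL,LY}, with a stochastic refinement in \cite{GM}. Earlier constructions for special integrands are due to Lott \cite{Lott} and to Fine and Sawin \cite{FS}.

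Several ideas are borrowed. Smoothing the noise goes back to Wong and Zakai \cite{WZ}, and physicists know well that products of delta and sign functions depend on the regularization \cite{BvN}. L\'eandre \cite{Leandre} used smoothed Brownian loops in stochastic equivariant cohomology. The algebraic shape of $\Xi_\eps$ is Paradan's equivariant partition of unity \cite{Paradan}. The fixed point argument in \S\ref{SecLoc} is the classical one, which Jones and Petrack \cite{JP} carried over to loop spaces.

\medskip

We fix notation in \S\ref{SecPrelim} and recall iterated integrals and $\Ch_\Dirac$ in \S\ref{SecChern}. In \S\ref{SecPath} we construct the integral and prove supersymmetry and \eqref{MainA}. Formula \eqref{MainB} is deduced in \S\ref{SecLoc} with the help of Bismut-Chern characters.

\tableofcontents

\section{Preliminaries}\label{SecPrelim}

We write $\T=\R/\Z$ and $\Delta_k=\{0\le t_1\le\dots\le t_k\le1\}$. Forms have complex coefficients, brackets are graded commutators, and $C$, $\kappa$ are positive constants that may change from line to line.

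\subsection{Loop space differential forms}

Let $\L Y$ and $\L_cY$ be the smooth and the continuous loop space of a manifold $Y$. We put $\widehat\Omega(\L Y)=\prod_\ell\Omega^\ell(\L Y)$, with smooth forms understood as in \cite[\S2.1]{HL}. The pullback of $\vartheta\in\Omega(Y)$ under evaluation at time $t$ is written $\vartheta(t)$. With $K(\gamma)=\dot\gamma$, the operator $d_K=d-\iota_K$ is an odd derivation, and $d_K^2=-\mathscr L_K$. \emph{Closed} and \emph{exact} refer to $d_K$; closed forms are automatically rotation invariant. The homotopy operator of an equivariant homotopy anticommutes with $\iota_K$. Hence the pullbacks of a closed form under equivariantly homotopic maps differ by an exact form.

\paragraph{Forms with integrable kernel.}
Fix an embedding $X\subset\R^d$, scaled so that the coordinate functions satisfy $|dx^i|\le1$ on $X$. Let $\G$ be the space of series
\begin{equation}\label{DefG}
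\Theta=\sum_{k\ge0}\sum_{i_1,\dots,i_k}\int_{\Delta_k}\Theta_{i_1\dots i_k}(t)\,dx^{i_1}(t_1)\wedge\dots\wedge dx^{i_k}(t_k)\,\dd t
\end{equation}
of alternating forms on the vector space $\L\R^d$ for which $\|\Theta\|=\sum_k\sum_{i_1,\dots,i_k}\|\Theta_{i_1\dots i_k}\|_{L^1(\Delta_k)}$ is finite. This is a Banach algebra under the wedge product. We say that $\Theta$ is supported in an arc $I$ if its kernels vanish unless all $t_s$ lie in $I$.

\begin{definition}
A map $\gamma\mapsto\Theta_\gamma$ from the H\"older space $C^{1/3}(\T,\R^d)$ to $\G$ is a \emph{tame form} if it restricts to an element of $\widehat\Omega(\L\R^d)$, is continuous for the uniform topology on each $C^{1/3}$-bounded set, and satisfies $\|\Theta_\gamma\|\le C(1+\|\gamma\|_{C^{1/3}})^C$.
\end{definition}

\subsection{Spin geometry and the Wiener measure}

We use the real spinor bundle $\Sigma$ and the normalizations of \cite[\S2.2]{HL}. Thus $\cd(\alpha)=2^{-|\alpha|/2}\mathbf c(\alpha)$ is rescaled Clifford multiplication, so that $[\cd(v),\cd(w)]=-\langle v,w\rangle$ for covectors. The supertrace $\str\cd(\alpha)$ is the top degree coefficient of $\alpha$, and $\Str$ is the induced supertrace on $\mathrm{Cl}_n$-linear smoothing operators. With $\Ds=2^{-1/2}\Dirac$, we have $H=\Ds^2=\frac12\nabla^*\nabla+\frac18\mathrm{scal}$. Let $\iota_\mu$ and $\nabla_\mu$ refer to an orthonormal frame $v_\mu$. The Leibniz rule gives
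\begin{equation}\label{Commutator}
[\Ds,\cd(\alpha)]=\cd(d\alpha)+\tfrac12\cd(d^*\alpha)-\sum_\mu\cd(\iota_\mu\alpha)\nabla_\mu .
\end{equation}

Let $\PP_x$ be the law of Brownian motion $\gamma$ started at $x$, with filtration $\mathcal F_t$ and anti-development $B_t\in T_xX$. Let $P_t:\Sigma_{\gamma_t}\to\Sigma_{\gamma_0}$ be stochastic parallel transport; see \cite{Hsu}. Tensors at $\gamma_t$ are always transported back to $\gamma_0$. In particular, $e^i_t\in T^*_{\gamma_0}X$ denotes the transport of $dx^i|_{T_{\gamma_t}X}$. As an $\R^d$-valued semimartingale, $\gamma$ has bounded drift and diffusion coefficients, so
\begin{equation}\label{Gauss}
\E_x\exp\Bigl(\kappa\,\delta^{-1}\sup_{t\le\delta}|\gamma_t-\gamma_0|^2\Bigr)\le C\qquad(0<\delta\le1).
\end{equation}
Let $\W$ be the Wiener measure on $\L_cX$, whose marginals are the cyclic products of heat kernels, multiplied by $\exp(-\frac18\int_\T\mathrm{scal}(\gamma_t)\dd t)$. It is finite and rotation invariant. Since the heat kernel is bounded for times $\ge\frac14$,
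\begin{equation}\label{Domination}
\W\le C\int_X\PP_x\,\dd x\qquad\text{on events depending on an arc of length}\le\tfrac34 .
\end{equation}
In particular, $\|\gamma\|_{C^{1/3}}$ has moments of all orders under $\W$.

\paragraph{The top degree component.}
For $\Theta$ as in \eqref{DefG}, define
\begin{equation*}
T\Theta=\sum_k\sum_{i_1,\dots,i_k}\int_{\Delta_k}\Theta_{i_1\dots i_k}(t)\,\cd(e^{i_1}_{t_1})\cdots\cd(e^{i_k}_{t_k})\,\dd t,\qquad\qq(\Theta)=\str(T\Theta\cdot P_1).
\end{equation*}
The first expression makes sense along a Brownian path, the second along a Brownian loop. This $\qq$ is the top degree functional of \cite[Thm.~1.1]{HL2}. We have $|T\Theta|\le\|\Theta\|$ and $|\qq(\Theta)|\le C\|\Theta\|$. If $\Theta$ is supported in $[0,s]$ and $\Theta'$ in $[s,1]$, then $T(\Theta\wedge\Theta')=T\Theta\cdot T\Theta'$. By graded cyclicity of $\str$, any point of $\T$ may serve as the base point in the definition of $\qq$. For a tame form we set
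\begin{equation*}
\INT_0(\Theta)=\int\qq(\Theta_\gamma)\,\dd\W(\gamma).
\end{equation*}

\section{Iterated integrals and the Chern character}\label{SecChern}

\paragraph{Iterated integrals.}
Let $\Omega_\T(X)$ be the space of forms $\vartheta=\vartheta'+dt\wedge\vartheta''$ with $\vartheta',\vartheta''\in\Omega(X)$. An \emph{entire chain} is a series $c=\sum_{N\ge0}c_N$, with $c_N$ in the completed projective tensor power $\Omega_\T(X)^{\otimes N}$, such that $\sum_N\nu^{\otimes N}(c_N)/\lfloor N/2\rfloor!$ is finite for every continuous seminorm $\nu$ \cite{GL}. If $\|c_N\|$ denotes the projective norm induced by the $C^2$-norm, it follows that
\begin{equation}\label{Entire}
\sum_N z^N\|c_N\|/\sqrt{N!}<\infty\qquad\text{for all }z>0 .
\end{equation}
The extended iterated integral map of \cite{GJP} is
\begin{equation}\label{DefRho}
\rho(\vartheta_1,\dots,\vartheta_N)=\int_{\Delta_N}\bigwedge_{a=1}^N\bigl(\vartheta_a''(\tau_a)-\iota_K\vartheta_a'(\tau_a)\bigr)\,\dd\tau .
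\end{equation}
It extends continuously to entire chains, with values in $\widehat\Omega(\L X)$ \cite[Lemma~3.1]{HL}. Formula \eqref{DefRho} includes a sign $(-1)^N$ which \cite{HL} place in the top degree functional instead. This does not affect the image of $\rho$.

\paragraph{The Chern character.}
Following \cite{GL} and \cite[\S3.3]{HL}, put
\begin{align*}
F(\vartheta)&=\cd(d\vartheta')-[\Ds,\cd(\vartheta')]-\cd(\vartheta''),\\
F(\vartheta_1,\vartheta_2)&=(-1)^{|\vartheta_1'|}\bigl(\cd(\vartheta_1'\wedge\vartheta_2')-\cd(\vartheta_1')\cd(\vartheta_2')\bigr).
\end{align*}
For given $\vartheta_1,\dots,\vartheta_N$, the smoothing operators $\Phi_t^{(a)}=\Phi_t(\vartheta_1,\dots,\vartheta_a)$ are determined by $\Phi^{(-1)}_t=0$, $\Phi_t^{(0)}=e^{-tH}$ and
\begin{equation}\label{DefPhi}
\Phi_t^{(a)}=-\int_0^t\bigl(\Phi_s^{(a-1)}F(\vartheta_a)+\Phi_s^{(a-2)}F(\vartheta_{a-1},\vartheta_a)\bigr)e^{-(t-s)H}\,\dd s .
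\end{equation}
Expanding the recursion shows that
\begin{equation}\label{Semigroup}
\Phi_{s+t}(\vartheta_1,\dots,\vartheta_N)=\sum_{a=0}^N\Phi_s(\vartheta_1,\dots,\vartheta_a)\Phi_t(\vartheta_{a+1},\dots,\vartheta_N).
\end{equation}
The Chern character is $\Ch_\Dirac(\vartheta_1,\dots,\vartheta_N)=\Str\Phi_1(\vartheta_1,\dots,\vartheta_N)$. It extends continuously to entire chains \cite[Thm.~B]{GL}; this also follows from Prop.~\ref{PropWZ} below.

\paragraph{A Feynman-Kac formula.}
Define
\begin{equation*}
\omega_a[v]=-\cd(\iota_v\vartheta_a'),\qquad V_a=\cd(\vartheta_a'')+\tfrac12\cd(d^*\vartheta_a'),\qquad G_a=-F(\vartheta_{a-1},\vartheta_a).
\end{equation*}
By \eqref{Commutator}, $-F(\vartheta_a)=\sum_\mu\omega_a[v_\mu]\nabla_\mu+V_a$. Under $\PP_x$, let $\widehat Y^{(-1)}=0$, $\widehat Y^{(0)}=1$, and for $a\ge1$,
\begin{equation}\label{Ito}
\dd\widehat Y_t^{(a)}=\widehat Y_t^{(a-1)}\bigl(\omega_a[\dd B_t]+V_a\,\dd t\bigr)+\widehat Y_t^{(a-2)}G_a\,\dd t,\qquad\widehat Y^{(a)}_0=0,
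\end{equation}
in the It\^o sense, with coefficients evaluated at $\gamma_t$. For a loop $\gamma$ and $s\in\{0,\frac12\}$, let $\mathbf Y_s(\vartheta_1,\dots,\vartheta_a)$ be the value of $\widehat Y^{(a)}_{1/2}P_{1/2}$ on the path $\gamma(s+\cdot)$. By \eqref{Domination}, the following function lies in every $L^p(\W)$, $p<\infty$:
\begin{equation}\label{Defqhat}
\widehat\qq(\vartheta_1,\dots,\vartheta_N)=\sum_{a=0}^N\str\bigl(\mathbf Y_0(\vartheta_1,\dots,\vartheta_a)\,\mathbf Y_{1/2}(\vartheta_{a+1},\dots,\vartheta_N)\bigr).
\end{equation}
The next lemma is a variant of \cite[Prop.~4.6]{HL} and of the formula in \cite{GM}.

\begin{lemma}\label{LemFK}
$\int\widehat\qq(\vartheta_1,\dots,\vartheta_N)\,\dd\W=\Ch_\Dirac(\vartheta_1,\dots,\vartheta_N)$.
\end{lemma}

\begin{proof}
Let $\mathsf S_s=\exp(-\frac18\int_0^s\mathrm{scal}(\gamma_u)\dd u)$, and let $\psi_s=e^{-(t-s)H}\psi$ for a smooth spinor $\psi$. By It\^o's formula, the drift of $\mathsf S_s\widehat Y_s^{(a)}P_s\psi_s(\gamma_s)$ is
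\[
-\mathsf S_s\Bigl(\widehat Y_s^{(a-1)}P_s\bigl(F(\vartheta_a)\psi_s\bigr)(\gamma_s)+\widehat Y_s^{(a-2)}P_s\bigl(F(\vartheta_{a-1},\vartheta_a)\psi_s\bigr)(\gamma_s)\Bigr).
\]
Comparison with \eqref{DefPhi} gives $\E_x[\mathsf S_t\widehat Y_t^{(a)}P_t\psi(\gamma_t)]=(\Phi_t^{(a)}\psi)(x)$ by induction. Conditioning on $\gamma_t$ expresses the kernel of $\Phi^{(a)}_t$ as a bridge expectation times the scalar heat kernel. Given $\gamma_0$ and $\gamma_{1/2}$, the two halves of a Brownian loop are independent bridges. The integral in question is therefore the supertrace of the right hand side of \eqref{Semigroup} for $s=t=\frac12$.
\end{proof}

\section{The path integral}\label{SecPath}

\subsection{Definition of the path integral}

\paragraph{Mollification.}
Choose a tubular neighbourhood $\widetilde X\subset\R^d$ of $X$ with retraction $\Pi$, and a real function $\phi\in C_c^\infty((0,1))$ with $\int\phi=1$. Put $\phi_\eps(t)=\eps^{-1}\phi(t/\eps)$, regarded as a function on $\T$, and
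\begin{equation*}
(J_\eps\gamma)(\tau)=\int_\T\phi_\eps(t-\tau)\gamma(t)\,\dd t .
\end{equation*}
Replacing $\phi_\eps$ by its $M$-th Fourier partial sum $\phi_{\eps,M}$ defines $J_{\eps,M}$. This map takes values in the finite-dimensional space $\V_M$ of $\R^d$-valued trigonometric polynomials of degree at most $M$. Both maps commute with rotations, so their pullbacks commute with $d_K$. If $\alpha$ is a compactly supported form on $\V_M$, then $J_{\eps,M}^*\alpha$ is tame.

Fix $r>0$ so small that $\widetilde X$ contains the closed neighbourhood $X_\varrho$ of $X$ of radius $\varrho=(14\|\phi\|_{L^1}+1)r$.

\paragraph{An equivariant cut-off.}
A rapidly oscillating loop can have a constant mollification lying outside $\widetilde X$. Our cut-off must therefore control all scales below $\eps$.

\begin{lemma}\label{LemCutoff}
There is $\eps_0\in(0,\frac1{16}]$ such that for $\eps\le\eps_0$ there are an even tame form $\Xi_\eps$ and an odd tame form $\Upsilon_\eps$ with the following properties.
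\begin{enumerate}[{\normalfont(a)}]
\item $d_K\Xi_\eps=0$ and $1-\Xi_\eps=d_K\Upsilon_\eps$ on $\L\R^d$.
\item If $\Xi_\eps$ is non-zero at $\gamma$, then $|\gamma(t+s)-\gamma(t)|\le14r$ for all $t\in\T$ and $0\le s\le\eps$.
\item For each $p<\infty$, the function $\|\Xi_\eps-1\|$ has $L^p(\W)$-norm at most $Ce^{-\kappa/\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g:\R\to[0,1]$ be smooth, with $g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$, and put $f=g^3$ and $\chi=1-g$. For $j\ge0$ set
\[
\delta_j=2^{-j}\eps,\qquad r_j=2^{-j/4}r,\qquad D_j(t)=\frac{\gamma(t+\delta_j)-\gamma(t)}{r_j},\qquad u_j=|D_j|^2 .
\]
Consider the rotation invariant one-form $\beta$ and function $\En=\iota_K\beta$ given by
\[
\beta=\sum_{j,i}\frac1{\delta_jr_j}\int_\T f(u_j(t))D_j^i(t)\int_t^{t+\delta_j}dx^i(s)\,\dd s\,\dd t,\qquad\En=\sum_j\frac1{\delta_j}\int_\T f(u_j)u_j\,\dd t .
\]
Since $|D_j|\le2^{-j/12}\|\gamma\|_{C^{1/3}}/r$, only indices with $2^j\le(\|\gamma\|_{C^{1/3}}/r)^{12}$ contribute. Hence $\beta$, $d\beta$, $\En$ and $d\En$ are tame, with norms at most $C\eps^{-1}(1+\|\gamma\|_{C^{1/3}})^C$. Here
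\[
d\beta=\sum_{j,i,k}\frac1{\delta_jr_j^2}\int_\T a_j^{ki}(t)\bigl(dx^k(t+\delta_j)-dx^k(t)\bigr)\wedge\int_t^{t+\delta_j}dx^i(s)\,\dd s\,\dd t,
\]
where $a_j^{ki}=f(u_j)\delta^{ki}+2f'(u_j)D_j^kD_j^i$ is bounded by $Cf(u_j)^{2/3}$. H\"older's inequality and $f(u)\le f(u)u$ give
\[
\|d\beta\|\le C\sum_jr_j^{-2}(\delta_j\En)^{2/3}\le C(\eps\En)^{2/3}.
\]
Choose $\eps_0$ so that this is at most $\En/2$ whenever $\En\ge1$. On that set, $d_K\beta=d\beta-\En$ has an inverse in $\G$ of norm at most $2$, given by the geometric series. We obtain tame forms
\[
\Upsilon_\eps=(1-\chi(\En))\,\beta\wedge(d_K\beta)^{-1},\qquad\Xi_\eps=\chi(\En)+\chi'(\En)\,d\En\wedge\beta\wedge(d_K\beta)^{-1}.
\]
By invariance, $d_K^2$ annihilates $\beta$ and $\Upsilon_\eps$, and $\iota_Kd\En=0$. This gives (a).

If $\Xi_\eps\ne0$ at $\gamma$, then $\En\le2$. The average of $u_j$ over any arc of length $\delta_j$ is then at most $2+\En\le4$, so that of $|\gamma(\cdot+\delta_j)-\gamma|$ is at most $2r_j$. Let $m_j(t)$ be the average of $\gamma$ over $[t,t+\delta_j]$. Then $|m_{j-1}(t)-m_j(t)|=\frac12|m_j(t+\delta_j)-m_j(t)|\le r_j$, and hence $|\gamma-m_0|\le\sum_{j\ge1}r_j\le6r$. Also $|m_0(t+s)-m_0(t)|\le2r$ for $0\le s\le\eps$. This proves (b).

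Finally, $\Xi_\eps=1$ unless $u_j(t)>1$ for some $j$ and $t$. By \eqref{Gauss} and \eqref{Domination}, this event has measure at most
\[
C\sum_j\delta_j^{-1}\exp(-\kappa r_j^2/\delta_j)=C\sum_j2^j\eps^{-1}\exp(-\kappa r^22^{j/2}/\eps)\le Ce^{-\kappa'/\eps}.
\]
As $\|\Xi_\eps\|$ is polynomially bounded in $\eps^{-1}$ and $\|\gamma\|_{C^{1/3}}$, the Cauchy-Schwarz inequality yields (c).
\end{proof}

Call $(\eps,M)$ \emph{admissible} if $\eps\le\eps_0$ and $\|\phi_{\eps,M}-\phi_\eps\|_{L^1}\max_X|x|\le r$. For fixed $\eps\le\eps_0$, this holds for all large $M$. By (b), if $(\eps',M')$ is admissible and $\eps'\le\eps\le\eps_0$, then
\begin{equation}\label{Close}
\sup|J_{\eps',M'}\gamma-\gamma|\le\varrho\qquad\text{for all }\gamma\in\L_cX\text{ at which }\Xi_\eps\ne0 .
\end{equation}
Let $\mathcal U_M\subset\V_M$ be the open set of loops in $\widetilde X$, and let $\mathcal K_M\subset\mathcal U_M$ be the compact set of loops in $X_\varrho$. For $\theta\in\widehat\Omega(\L X)$, the restriction of $\Pi^*\theta$ to $\mathcal U_M$ has only finitely many non-zero components. Let $\widetilde\theta$ be a compactly supported form on $\V_M$ that agrees with it near $\mathcal K_M$.

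\begin{definition}[The path integral]\label{DefPath}
For admissible $(\eps,M)$ and $\theta\in\widehat\Omega(\L X)$, set
\begin{equation*}
\INT_{\eps,M}(\theta)=\INT_0\bigl(\Xi_\eps\wedge J_{\eps,M}^*\widetilde\theta\,\bigr).
\end{equation*}
By \eqref{Close}, the choice of $\widetilde\theta$ is immaterial. We call $\theta$ \emph{integrable} if
\begin{equation*}
\INT(\theta)=\lim_{\eps\to0}\lim_{M\to\infty}\INT_{\eps,M}(\theta)
\end{equation*}
exists and is the same for all choices of the embedding and of $\Pi$, $\phi$, $r$ and $g$.
\end{definition}

\subsection{Supersymmetry}

\begin{theorem}\label{ThmSusy}
Let $\theta\in\widehat\Omega(\L X)$. Then $\INT_{\eps,M}(d_K\theta)=0$ for all admissible $(\eps,M)$. If $\theta$ is closed, then $\INT_{\eps,M}(\theta)$ does not depend on the admissible pair.
\end{theorem}

Both claims rest on a version of Stokes' theorem.

\begin{lemma}\label{LemStokes}
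If $\Theta$ is tame and its restriction to $\L\R^d$ is exact, then $\INT_0(\Theta)=0$.
\end{lemma}

\begin{proof}
First consider a form
\begin{equation}\label{Polynomial}
\Psi=\int_{\T^k}w(t)\,\alpha_1(t_1)\wedge\dots\wedge\alpha_k(t_k)\,\dd t,
\end{equation}
where $w$ is smooth and each $\alpha_s$ is some $x^i$ or $dx^i$. By the covariant Feynman-Kac formula (the case $a=0$ in the proof of Lemma~\ref{LemFK}), $\INT_0(\Psi)=\int w(t)\langle\alpha_1,\dots,\alpha_k\rangle_t\,\dd t$, where
\[
\langle\alpha_1,\dots,\alpha_k\rangle_t=\Str\bigl(e^{-t_1H}\cd(\alpha_1)e^{-(t_2-t_1)H}\cdots\cd(\alpha_k)e^{-(1-t_k)H}\bigr)\qquad\text{on }\Delta_k .
\]
On the other chambers of $[0,1]^k$, the insertions are put in time order with the Koszul sign. This function is smooth on each closed chamber, as one of the time increments is at least $1/(k+1)$.

The derivation $d_K$ sends $x^i(t)$ to $dx^i(t)$, and $dx^i(t)$ to $-\partial_tx^i(t)$; the latter derivative may be moved onto $w$. If $\alpha_s=x^i$, then $\langle\alpha_1,\dots,\alpha_k\rangle_t$ is continuous and periodic in $t_s$, because $x^i$ commutes with the other insertions. So the derivative can be moved back without boundary terms, and $-\partial_{t_s}$ replaces the insertion $x^i$ by $[H,x^i]$. Now
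\[
\cd(dx^i)=[\Ds,x^i],\qquad[H,x^i]=[\Ds,\cd(dx^i)].
\]
Thus $d_K$ acts on all insertions as $[\Ds,\cdot\,]$. Since $\Str$ vanishes on graded commutators, $\INT_0(d_K\Psi)=0$.

Now let $\Theta=d_K\Theta'$ on $\L\R^d$, and let $\mathsf F_L$ be convolution with the $L$-th Fej\'er kernel. It maps $\L_cX$ into a ball in $\V_L$. On this ball, approximate $\Theta'|_{\V_L}$ in $C^1$ by polynomial forms. Their pullbacks under $\mathsf F_L$ are sums of forms \eqref{Polynomial}, so $\INT_0(\mathsf F_L^*\Theta)=0$. The map $\mathsf F_L$ does not increase the $C^{1/3}$-norm, and $\mathsf F_L\gamma\to\gamma$ uniformly. On $\G$, pullback by $\mathsf F_L$ convolves the antisymmetrized kernels in each variable, so it is a contraction and converges strongly to the identity. By tameness, $(\mathsf F_L^*\Theta)_\gamma\to\Theta_\gamma$ in $\G$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmSusy}]
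Write $\Xi$, $\Upsilon$, $J$ for the objects belonging to $(\eps,M)$. The form $\Xi\wedge J^*d_K\widetilde\theta=d_K(\Xi\wedge J^*\widetilde\theta)$ is tame and exact, which proves the first claim.

Let $\theta$ be closed, and mark with a prime the objects belonging to a second admissible pair with $\eps'\le\eps$. Consider the open set of $(y,y')\in\V_M\times\V_{M'}$ such that all segments $[y(t),y'(t)]$ lie in $\widetilde X$. Its two projections to $\L\widetilde X$ are equivariantly homotopic, so the two pullbacks of $\Pi^*\theta$ differ by some $d_K\alpha$. Cut $\alpha$ off away from the compact set where all segments lie in $X_\varrho$. By \eqref{Close}, the tame exact form $\Xi\wedge(J,J')^*d_K\alpha$ agrees with $\Xi\wedge(J^*\widetilde\theta-J'^*\widetilde\theta')$ on $\L_cX$. Hence
\[
\INT_{\eps,M}(\theta)=\INT_0(\Xi\wedge J'^*\widetilde\theta').
\]
Next, $\Xi-\Xi'=d_K\Psi$ for $\Psi=\Xi\wedge\Upsilon'-\Xi'\wedge\Upsilon$. Thus
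\[
(\Xi-\Xi')\wedge J'^*\widetilde\theta'-\Psi\wedge J'^*d_K\widetilde\theta'=d_K(\Psi\wedge J'^*\widetilde\theta')
\]
is tame and exact. The second term on the left vanishes on $\L_cX$ by \eqref{Close}. So we may replace $\Xi$ by $\Xi'$, which gives $\INT_{\eps',M'}(\theta)$.
\end{proof}

\subsection{A Wong-Zakai theorem}

Extend forms from $X$ to $\R^d$ by pulling back along $\Pi$ and multiplying by a fixed function in $C_c^\infty(\widetilde X)$ that equals $1$ near $X_\varrho$. Then \eqref{DefRho} defines $\rho(c)$ on all of $\L\R^d$, and we put $\qq_\eps(c)=\qq(J_\eps^*\rho(c))$.

\begin{proposition}\label{PropWZ}
Let $2\le p<\infty$. There are constants $C$ and $C_N$ such that for all $\eps\le\eps_0$ and all $\vartheta_1,\dots,\vartheta_N$ of $C^2$-norm at most one,
\begin{align}
\|\qq_\eps(\vartheta_1,\dots,\vartheta_N)\|_{L^p(\W)}&\le C^{N+1}/\sqrt{N!},\label{Uniform}\\
\|\qq_\eps(\vartheta_1,\dots,\vartheta_N)-\widehat\qq(\vartheta_1,\dots,\vartheta_N)\|_{L^p(\W)}&\le C_N\sqrt\eps .\label{Rate}
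\end{align}
\end{proposition}

At the cost of a factor $C^N$, we may assume that each $\vartheta_a$ is homogeneous. Write $y=J_\eps\gamma$ and $\eta^i_\tau=\int\phi_\eps(t-\tau)\,dx^i(t)\,\dd t\in\G$. Let $Z_a(\tau)\in\G$ be obtained from the form $\vartheta_a''-\iota_{\dot y_\tau}\vartheta_a'$ at the point $y_\tau$ by substituting $\eta^i_\tau$ for $dx^i$. Then
\begin{equation}\label{Pullback}
J_\eps^*\rho(\vartheta_1,\dots,\vartheta_N)=\int_{\Delta_N}Z_1(\tau_1)\wedge\dots\wedge Z_N(\tau_N)\,\dd\tau .
\end{equation}
The element $Z_a(\tau)$ is supported in $[\tau,\tau+\eps]$, depends only on the path over this interval, and has norm at most $C(1+|\dot y_\tau|)$. Hence for an arc $I$, the integral of a product of $k$ such factors over any set of ordered $k$-tuples in $I$ has norm at most
\begin{equation}\label{Crude}
(C\Lambda_I)^k/k!,\qquad\text{where}\quad\Lambda_I=\int_I(1+|\dot y_\tau|)\,\dd\tau .
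\end{equation}
Choose an even integer $m$ with $h=1/m\in[\eps,2\eps]$, and call $[jh,(j+1)h)$ the $j$-th \emph{block}.

\begin{lemma}\label{LemMoments}
If $I$ consists of the first $l\le m/2$ blocks, then $\|\Lambda_I^k\|_{L^p(\PP_x)}\le(Clh(l+k))^{k/2}$. Moreover, for all sufficiently small $\delta>0$,
\begin{equation*}
\|\Lambda_\T^k\|_{L^p(\W)}\le C(C(m+k))^{k/2},\qquad\int e^{\delta\Lambda_\T^2}\,\dd\W\le Ce^{C\delta/\eps}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\sqrt h\,\zeta_j$ be the oscillation of $\gamma$ on block $j$. Since $\dot y_\tau=-\int\phi_\eps'(t-\tau)(\gamma_t-\gamma_\tau)\dd t$, we have $\Lambda_I\le C\sqrt h\sum_{j=0}^l(1+\zeta_j)$, and so $\Lambda_I^2\le Clh\sum_{j=0}^l(1+\zeta_j^2)$. By \eqref{Gauss} and the Markov property, $u=\kappa\Lambda_I^2/(lh)$ satisfies $\E_xe^u\le e^{Cl}$. Then $\E_x(u-Cl)_+^q\le\Gamma(q+1)$, and $q=kp/2$ gives the first bound. Applying the Cauchy-Schwarz inequality and \eqref{Domination} to the two halves of $\T$, we get $\int e^{\kappa\Lambda_\T^2}\dd\W\le e^{Cm}$. This yields the second bound as before, and the third by Jensen's inequality.
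\end{proof}

\paragraph{Runs.}
We work under $\PP_x$ for now, and write $O(h^s)$ for a quantity whose $L^p(\PP_x)$-norm is at most $C_ph^s$ for each $p<\infty$, uniformly in $x$. A block is \emph{occupied} by a tuple $\tau$ if it contains one of its entries, and a \emph{run} is a maximal sequence of consecutive occupied blocks. With the index $a$ understood, let
\[
Q_i^{k,l}=T\int Z_{a-k+1}(\tau_1)\wedge\dots\wedge Z_a(\tau_k)\,\dd\tau,
\]
where we integrate over the ordered $k$-tuples that occupy exactly the blocks $i,\dots,i+l-1$. Thus $l\le k$, and $Q_i^{k,l}$ is $\mathcal F_{(i+l+1)h}$-measurable. Given $\mathcal F_{ih}$, it is the parallel transport of $Q_0^{k,l}$ for a Brownian motion started at $\gamma_{ih}$. By \eqref{Crude} and Lemma~\ref{LemMoments},
\begin{equation}\label{RunBound}
\|Q_0^{k,l}\|_{L^p(\PP_x)}\le C^k(lh)^{k/2}/\sqrt{k!}.
\end{equation}
Only runs with one or two points will survive in the limit. They are computed next.

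\begin{lemma}\label{LemLocal}
Let $w(t)=\int_0^h\phi_\eps(t-\tau)\dd\tau$. With all coefficients evaluated at $x$,
\begin{align}
Q_0^{1,1}&=\int_0^{2h}w(t)\,\omega_a[\dd B_t]+O(h),\label{Local1}\\
\E_xQ_0^{1,1}&=hV_a+O(h^{3/2}),\label{Local2}\\
\E_x\bigl[Q_0^{2,1}+Q_0^{2,2}\bigr]&=hG_a+O(h^{3/2}).\label{Local3}
\end{align}
\end{lemma}

\begin{proof}
Write $e^i=e^i_0$ and $b_\tau=\int\phi_\eps(t-\tau)\dd B_t=O(h^{-1/2})$. For $t\le3h$ and $\tau\le2h$, It\^o's formula gives
\begin{equation}\label{Taylor}
\begin{gathered}
\gamma_t^i=x^i+e^i(B_t)+O(h),\qquad e_t^i=e^i+\nabla_{B_t}e^i+O(h),\\
\dot y_\tau^i=\int\phi_\eps(t-\tau)\,\dd\gamma_t^i=e^i(b_\tau)+O(1).
\end{gathered}
\end{equation}
The last remainder has expectation $\frac12\sum_\mu(\nabla_\mu e^i)(v_\mu)+O(h^{1/2})$.

Wick's formula in the Clifford algebra says that $\cd(\xi_1)\cdots\cd(\xi_k)$ is $\cd$ of a signed sum over partial pairings, in which each pair contributes $-\frac12\langle\xi_s,\xi_{s'}\rangle$ and the unpaired covectors are wedged together. Integrating, we find the same rule for $T(\eta_{\tau_1}^{i_1}\wedge\dots\wedge\eta_{\tau_k}^{i_k})$. An unpaired $\eta_\tau^i$ contributes $\int\phi_\eps(t-\tau)e_t^i\,\dd t$, and a pair $\eta^i_\tau$, $\eta^j_{\tau'}$ contributes the contraction
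\begin{equation}\label{Contraction}
-\frac12\iint\sgn(t'-t)\,\phi_\eps(t-\tau)\phi_\eps(t'-\tau')\,\langle e_t^i,e_{t'}^j\rangle\,\dd t\,\dd t'=-\frac12\lambda(\tau'-\tau)\langle e^i,e^j\rangle+O(h^{1/2}).
\end{equation}
Here $\lambda(s)=\iint\sgn(t'+s-t)\phi_\eps(t)\phi_\eps(t')\,\dd t\,\dd t'$. It satisfies
\begin{equation}\label{Lambda}
\lambda(0)=0,\qquad\lambda(s)=1\ \text{ for }s\ge\eps,\qquad\E_x\bigl[b_\tau^\mu b_{\tau+s}^\nu\bigr]=\tfrac12\lambda'(s)\,\delta^{\mu\nu}.
\end{equation}
As $\lambda(0)=0$, we obtain $TZ_a(\tau)=\omega_a[b_\tau]+O(1)$, and \eqref{Local1} follows.

For \eqref{Local2}, it suffices by the Markov property to show that $\E_xTZ_a(0)=V_a+O(h^{1/2})$. The part involving $\vartheta_a''$ is $\cd(\vartheta_a'')+O(h^{1/2})$. In the part involving $\vartheta_a'$, the factor $\dot y_0$ is $O(h^{-1/2})$, and the contraction of $\eta_0^j$ with $\eta_0^k$ is
\[
C^{jk}=\langle\nabla_{\widetilde B}e^j,e^k\rangle-\langle e^j,\nabla_{\widetilde B}e^k\rangle+O(h),\qquad\widetilde B=-\frac12\iint\sgn(t'-t)\phi_\eps(t)\phi_\eps(t')B_t\,\dd t\,\dd t' .
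\]
Terms with two or more contractions are thus $O(h^{1/2})$. In the terms with one contraction, $\dot y_0^iC^{jk}$ is antisymmetrized in $i,j,k$, because all three indices are inserted into the form $\vartheta_a'$. The covariance of $b_0$ and $\widetilde B$ is a multiple of the identity, so up to $O(h^{1/2})$, the expectation of $\dot y_0^iC^{jk}$ is a multiple of
\[
\mathrm{Hess}\,x^j(e^i,e^k)-\mathrm{Hess}\,x^k(e^i,e^j).
\]
This vanishes upon antisymmetrization.

There remains the term without contractions. We may take $\vartheta_a'=f\,dx^{i_0}\wedge\dots\wedge dx^{i_k}$. By \eqref{Taylor}, the term is $-\cd$ of
\[
\sum_{s=0}^k(-1)^s\,\dot y_0^{i_s}\bigl(\alpha_s+\nabla_{\bar B}\alpha_s+O(h)\bigr),\qquad\alpha_s=f\bigwedge_{s'\ne s}e^{i_{s'}},\quad\bar B=\int\phi_\eps(t)B_t\,\dd t .
\]
The covariance of $b_0$ and $\bar B$ is $\int\phi_\eps(t)\int_0^t\phi_\eps=\frac12$ times the identity. Up to $O(h^{1/2})$, the expectation of the sum is therefore
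\[
\frac12\sum_{\mu,s}(-1)^s\Bigl((\nabla_\mu e^{i_s})(v_\mu)\,\alpha_s+e^{i_s}(v_\mu)\nabla_\mu\alpha_s\Bigr)=\frac12\sum_\mu\iota_\mu\nabla_\mu\vartheta_a'=-\frac12d^*\vartheta_a',
\]
where $\vartheta_a'$ is now restricted to $X$. This proves \eqref{Local2}.

For \eqref{Local3}, let $\alpha\star_\lambda\alpha'$ be the Wick sum in which only factors of $\alpha$ are paired with factors of $\alpha'$, with contraction $-\frac\lambda2\langle\cdot,\cdot\rangle$. Then $\star_0=\wedge$ and $\cd(\alpha\star_1\alpha')=\cd(\alpha)\cd(\alpha')$. Differentiating in $\lambda$ singles out one pair, so
\begin{equation}\label{Star}
\partial_\lambda(\alpha\star_\lambda\alpha')=\tfrac12(-1)^{|\alpha|}\sum_\mu\iota_\mu\alpha\star_\lambda\iota_\mu\alpha' .
\end{equation}
Put $\alpha=\vartheta_{a-1}'$ and $\alpha'=\vartheta_a'$, restricted to $T_xX$. By \eqref{Taylor} and \eqref{Contraction},
\[
T\bigl(Z_{a-1}(\tau)\wedge Z_a(\tau+s)\bigr)=\cd\bigl(\iota_{b_\tau}\alpha\star_{\lambda(s)}\iota_{b_{\tau+s}}\alpha'\bigr)+O(h^{-1/2}).
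\]
We integrate over $0\le\tau<h$ and $0\le s<2h-\tau$, and use \eqref{Lambda}. Up to $O(h^{3/2})$, the expectation is
\begin{equation}\label{Key}
\frac h2\int_0^1\sum_\mu\cd\bigl(\iota_\mu\alpha\star_\lambda\iota_\mu\alpha'\bigr)\,\dd\lambda=h(-1)^{|\alpha|}\bigl(\cd(\alpha)\cd(\alpha')-\cd(\alpha\wedge\alpha')\bigr)=hG_a,
\end{equation}
where the first equality is \eqref{Star}.
\end{proof}

\paragraph{Summing over runs.}
For $0\le j\le m/2$, let $Y_j^{(0)}=1$, and for $a\geq1$ let
\[
Y_j^{(a)}=T\int_{0\le\tau_1\le\dots\le\tau_a<(j-1)h}Z_1(\tau_1)\wedge\dots\wedge Z_a(\tau_a)\,\dd\tau .
\]
Block $j-1$ is left empty here, so the integrand is supported in $[0,jh]$ and is $\mathcal F_{jh}$-measurable.

\begin{lemma}\label{LemPath}
In $L^p(\PP_x)$, uniformly in $x$, $j$ and $\eps$,
\[
\|Y_j^{(a)}\|_p\le C^a/\sqrt{a!},\qquad\|Y_j^{(a)}-\widehat Y_{jh}^{(a)}\|_p\le C_a\sqrt h .
\]
\end{lemma}

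\begin{proof}
Different runs have disjoint supports, so $T$ factorizes over them. Splitting off the last run gives, for $a\ge1$,
\begin{equation}\label{Recursion}
Y_j^{(a)}=\sum_{k=1}^a\sum_{l=1}^k\sum_{i=0}^{j-l-1}Y_i^{(a-k)}Q_i^{k,l}.
\end{equation}
If each $\xi_i$ is $\mathcal F_{(i+3)h}$-measurable, then Burkholder's inequality, applied to the three residue classes of $i$, gives
\begin{equation}\label{Burkholder}
\Bigl\|\sum_i\xi_i\Bigr\|_p\le C\Bigl(\sum_i\|\xi_i\|_p^2\Bigr)^{1/2}+\sum_i\bigl\|\E[\xi_i\mid\mathcal F_{ih}]\bigr\|_p .
\end{equation}
We treat the terms of \eqref{Recursion} with $k=1$ by \eqref{Burkholder}, \eqref{RunBound} and \eqref{Local2}, and the others by \eqref{RunBound}. Conditioning on $\mathcal F_{ih}$, we get
\begin{equation}\label{NormRecursion}
\|Y_j^{(a)}\|_p\le C\Bigl(h\sum_{i<j}\|Y_i^{(a-1)}\|_p^2\Bigr)^{1/2}+\sum_{k=2}^a\sum_{l=1}^k\frac{C^k(lh)^{k/2}}{\sqrt{k!}}\sum_{i<j-l}\|Y_i^{(a-k)}\|_p .
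\end{equation}
We claim that for a large constant $A$ and all $z>0$,
\[
\|Y_j^{(a)}\|_p\le z^{-a}e^{Az^2jh}.
\]
This is clear for $a=0$. Assume it for all smaller values of $a$, and bound the sums over $i$ in \eqref{NormRecursion} by integrals. With $v_l=Az^2lh$, the right hand side is then at most $z^{-a}e^{Az^2jh}$ times
\[
\frac C{\sqrt{2A}}+\sum_{k\ge2}\sum_{l=1}^k\frac{(C/\sqrt A)^k}{\sqrt{k!}}\,l\,v_l^{k/2-1}e^{-v_l}\le\frac C{\sqrt{2A}}+\sum_{k\ge2}k^2(C/\sqrt A)^k .
\]
We used that $v^{k/2-1}e^{-v}\le\Gamma(k/2)\le\sqrt{k!}$. For large $A$ this is at most $1$, which proves the claim. Taking $z=\sqrt a$ gives the first estimate.

The second estimate is also proved by induction on $a$; implied constants may now depend on $a$. The terms of \eqref{Recursion} with $k\ge3$ add up to $O(\sqrt h)$. In the others, replace $Y_i^{(a-k)}$ by $\widehat Y_{ih}^{(a-k)}$. By the estimates leading to \eqref{NormRecursion}, this costs $O(\sqrt h)$. Adding the missing term $\widehat Y^{(a-2)}_{(j-2)h}Q_{j-2}^{2,2}=O(h)$, we obtain
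\[
Y_j^{(a)}=\sum_{i=0}^{j-2}\Bigl(\xi_i+\int w(t-ih)\,\dd\widehat Y_t^{(a)}\Bigr)+O(\sqrt h),
\]
where
\[
\xi_i=\widehat Y_{ih}^{(a-1)}Q_i^{1,1}+\widehat Y_{ih}^{(a-2)}\bigl(Q_i^{2,1}+Q_i^{2,2}\bigr)-\int w(t-ih)\,\dd\widehat Y_t^{(a)} .
\]
The processes and coefficients in \eqref{Ito} are $\frac12$-H\"older continuous in every $L^p$, and $\int w=h$. So Lemma~\ref{LemLocal} gives $\xi_i=O(h)$ and $\E[\xi_i\mid\mathcal F_{ih}]=O(h^{3/2})$. By \eqref{Burkholder}, $\sum\xi_i=O(\sqrt h)$. Finally, $\sum_{i=0}^{j-2}w(t-ih)$ is bounded, vanishes outside $[0,jh]$ and equals $1$ on $[h,(j-1)h]$. Hence the stochastic integrals add up to $\widehat Y_{jh}^{(a)}+O(\sqrt h)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{PropWZ}]
If $N\ge m/8$, then \eqref{Uniform} follows from \eqref{Crude} and Lemma~\ref{LemMoments}. So does \eqref{Rate}, since $\eps$ is then bounded below in terms of $N$. Assume now that $N<m/8$.

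Regard the blocks as cyclically ordered. For $\tau\in\Delta_N$, consider the run containing block $m-1$ and the run containing block $m/2-1$; either may be absent. Each of these runs, together with the empty block that follows it, forms an arc of length at most $\frac14$. Two complementary arcs remain, one in $[0,\frac12]$ and one in $[\frac12,1]$. The \emph{type} of $\tau$ records these arcs and the set of indices $a$ for which $\tau_a$ lies in each of them. There are at most $(N+1)^8$ types.

The set of tuples of a given type is a product over the arcs. On a complementary arc, the only constraint besides the ordering is that the last block be empty. The contribution of a type to $\qq$ of \eqref{Pullback} is therefore, up to sign, the supertrace of a product of at most four factors, separated by parallel transports. Each complementary arc gives a factor $Y^{(k)}_j$ of the shifted path. A run with $k\ge1$ points gives a factor that obeys \eqref{RunBound}, by \eqref{Crude}; this includes a run that crosses the base point.

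By \eqref{Domination} and Lemma~\ref{LemPath}, a factor with $k$ points has $L^{4p}(\W)$-norm at most $C^{k+1}/\sqrt{k!}$. H\"older's inequality and the bound $N!\le4^Nk_1!k_2!k_3!k_4!$, for $\sum k_s=N$, now give \eqref{Uniform}. For fixed $N$, a type in which one of the two runs is present contributes $O(\sqrt h)$. For the other types, the arcs are $[0,\frac12]$ and $[\frac12,1]$. By Lemma~\ref{LemPath}, their sum is \eqref{Defqhat} up to $O(\sqrt h)$. This proves \eqref{Rate}.
\end{proof}

\subsection{Comparison with the Chern character}

\begin{theorem}\label{ThmComparison}
For every entire chain $c$, the form $\rho(c)$ is integrable, and
\[
\INT\bigl(\rho(c)\bigr)=\Ch_\Dirac(c).
\]
More precisely, for each $p<\infty$, the series $\widehat\qq(c)=\sum_N\widehat\qq(c_N)$ converges in $L^p(\W)$, and
\begin{equation}\label{Densities}
\lim_{\eps\to0}\lim_{M\to\infty}\qq\bigl(\Xi_\eps\wedge J_{\eps,M}^*\Pi^*\rho(c)\bigr)=\widehat\qq(c)\qquad\text{in }L^p(\W).
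\end{equation}
\end{theorem}

\begin{proof}
By \eqref{Uniform}, $\|\qq_\eps(c_N)\|_p\le C^{N+1}\|c_N\|/\sqrt{N!}$ uniformly in $\eps$. By \eqref{Rate}, $\qq_\eps(c_N)\to\widehat\qq(c_N)$. In view of \eqref{Entire}, the series $\widehat\qq(c)$ converges and $\qq_\eps(c)\to\widehat\qq(c)$ in $L^p(\W)$. Lemma~\ref{LemFK} gives $\int\widehat\qq(c)\,\dd\W=\Ch_\Dirac(c)$.

It remains to account for $M$ and $\Xi_\eps$. On loops in $X_\varrho$, the form $\Pi^*\rho(c)$ agrees with our extension of $\rho(c)$ to $\L\R^d$. For fixed $\eps$, we have $\phi_{\eps,M}\to\phi_\eps$ in $C^1$, and $\|J_{\eps,M}^*\rho(c_N)\|\le C_\eps^N\|c_N\|/N!$ on $\L_cX$. Hence $J_{\eps,M}^*\rho(c)\to J_\eps^*\rho(c)$ in $\G$, uniformly on $\L_cX$. The inner limit in \eqref{Densities} is thus $\qq(\Xi_\eps\wedge J_\eps^*\rho(c))$.

For every $z>0$, \eqref{Crude} and \eqref{Entire} give
\[
\|J_\eps^*\rho(c)\|\le\sum_N\frac{z^N\|c_N\|}{\sqrt{N!}}\cdot\frac{(C\Lambda_\T/z)^N}{\sqrt{N!}}\le C_z\exp\bigl(C^2\Lambda_\T^2/2z^2\bigr),
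\]
with $C_z$ independent of $\eps$. For large $z$, Lemma~\ref{LemCutoff}(c) and Lemma~\ref{LemMoments} then bound the $L^p(\W)$-norm of $\qq((\Xi_\eps-1)\wedge J_\eps^*\rho(c))$ by $C_ze^{-\kappa/\eps}e^{C/(z^2\eps)}$. If $z$ is large enough, this tends to zero. This proves \eqref{Densities}. The limit $\widehat\qq(c)$ involves none of the auxiliary choices, so $\rho(c)$ is integrable.
\end{proof}

\begin{remark}
By \eqref{Densities}, $\widehat\qq(c)$ and $\Ch_\Dirac(c)$ depend only on the form $\rho(c)$, for all entire $c$. Also, suppose that $f\in C^\infty(\L X)$ extends to a bounded continuous function on $\L_cX$. Multiplying $\rho(c)$ by $f$ multiplies the integrand in \eqref{Densities} by $f(\Pi J_{\eps,M}\gamma)$, which converges boundedly to $f(\gamma)$. So $f\rho(c)$ is integrable, with integral $\int f\,\widehat\qq(c)\,\dd\W$.
\end{remark}

\begin{remark}\label{RemStrat}
By \cite[Lemma~4.7]{HL}, the Stratonovich integrand solves \eqref{Ito} with $G_a$ replaced by $\frac12\sum_\mu\cd(\iota_\mu\vartheta'_{a-1})\cd(\iota_\mu\vartheta'_a)$. This amounts to freezing $\lambda=1$ in the integrand of \eqref{Key}. If one of the two forms has degree at most one, that integrand does not depend on $\lambda$. Under the hypothesis of \cite[Thm.~4.10]{HL}, the Stratonovich integrand therefore equals $\widehat\qq$, and Thm.~\ref{ThmComparison} contains their result.

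In general the two differ. On the flat torus $\T^2$ with the trivial spin structure, take the chain $c=(\mathrm{vol},\mathrm{vol},dt\wedge\mathrm{vol})$. Then $G_2=-\frac14$, while its Stratonovich counterpart is $-\frac12$. Hence the Stratonovich integrand is $\widehat\qq(c)-\frac18$, and its integral is not $\Ch_\Dirac(c)$.
\end{remark}

\section{Bismut-Chern characters and localization}\label{SecLoc}

We normalize $\widehat A(X)=\det^{1/2}\bigl(\frac{R^X/2}{\sinh(R^X/2)}\bigr)$ as in \cite{BGV}, and write $\theta|_X$ for the restriction of $\theta$ to the constant loops.

\begin{theorem}\label{ThmLocalization}
Every closed form $\theta\in\widehat\Omega(\L X)$ is integrable. For all admissible $(\eps,M)$,
\[
\INT(\theta)=\INT_{\eps,M}(\theta)=(2\pi)^{-n/2}\int_X\widehat A(X)\wedge\theta|_X .
\]
\end{theorem}

We show first that $\INT_{\eps,M}(\theta)$ depends only on the de Rham class of $\theta|_X$. We then evaluate it on one representative of each class.

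\begin{lemma}\label{LemFixed}
If $\theta$ is closed and $\theta|_X$ is $d$-exact, then $\INT_{\eps,M}(\theta)=0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the restriction of $\Pi^*\theta$ to the finite-dimensional manifold $\mathcal U_M$. The fixed point set of $\mathcal U_M$ is $\widetilde X$, and $\alpha$ is $d$-exact there. Write $\bar y$ for the mean of a loop $y$. The invariant open set
\[
\bigl\{y\in\V_M\;\big|\;\sup|y-\bar y|<\mathrm{dist}(\bar y,\R^d\setminus\widetilde X)\bigr\}\subset\mathcal U_M
\]
retracts linearly and equivariantly onto $\widetilde X$. On it, we therefore have $\alpha=d_K\alpha_1$ with $\alpha_1$ invariant. Let $\chi_1$ be an invariant function on $\mathcal U_M$, supported in this set and equal to $1$ near $\widetilde X$. Then $\alpha_2=\alpha-d_K(\chi_1\alpha_1)$ is closed and vanishes near the fixed points. If $K^\flat$ is the dual of $K$ for the $L^2$ metric, then $d_KK^\flat$ is invertible away from the fixed points, and $\alpha_2=d_K(K^\flat\wedge(d_KK^\flat)^{-1}\wedge\alpha_2)$.

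So $\alpha$ is exact on $\mathcal U_M$. Cutting off a primitive away from $\mathcal K_M$, we may choose $\widetilde\theta$ to be exact. Now apply Lemma~\ref{LemStokes}.
\end{proof}

The representatives are the Bismut-Chern characters of \cite{Bismut,Wilson}, which were written as iterated integrals in \cite{GJP,CG}. Their pairing with $\Ch_\Dirac$ is computed in \cite{GL,HL}. We include the argument to fix signs.

\begin{proposition}\label{PropBC}
For every class $\xi\in H^\bullet(X;\C)$ of the same parity as $n$, there is an entire chain $c$ such that $\rho(c)$ is closed, $\rho(c)|_X$ represents $\xi$, and $\Ch_\Dirac(c)=(2\pi)^{-n/2}\int_X\widehat A(X)\wedge\xi$.
\end{proposition}

\begin{proof}
Let $A$ be a one-form on $X$ with values in skew-Hermitian matrices. Put $R=dA+A^2$ and $\mathfrak R=-(A+dt\wedge R)$. For a homogeneous matrix-valued form $\alpha$, the chain
\[
c(A,\alpha)=\sum_{k,l\ge0}\tr\bigl(\mathfrak R^{\otimes k},dt\wedge\alpha,\mathfrak R^{\otimes l}\bigr)
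\]
is entire, since its components grow at most exponentially. Here $\tr$ contracts the matrix indices cyclically. Let $U_{s,t}$ solve $\partial_tU_{s,t}=U_{s,t}\mathfrak b(t)$ with $U_{s,s}=1$, where $\mathfrak b(t)=\iota_KA(t)-R(t)$. Then
\[
\rho(c(A,\alpha))=\int_0^1\tr\bigl(U_{0,\tau}\alpha(\tau)U_{\tau,1}\bigr)\dd\tau,\qquad\rho(c(A,\alpha))|_X=\tr(\alpha e^{-R}).
\]
The Bianchi identity gives $d_K\mathfrak b(t)+[A(t),\mathfrak b(t)]=\partial_tA(t)$. By uniqueness for the differential equation, $d_KU_{s,t}=U_{s,t}A(t)-A(s)U_{s,t}$. Hence
\begin{equation}\label{dBC}
d_K\rho(c(A,\alpha))=\int_0^1\tr\bigl(U_{0,\tau}\,(d_K\alpha(\tau)+[A,\alpha](\tau))\,U_{\tau,1}\bigr)\dd\tau .
\end{equation}
On the operator side, $H+F(\mathfrak R)+F(\mathfrak R,\mathfrak R)=\Ds_A^2$ with $\Ds_A=\Ds+\cd(A)$, and $F(dt\wedge\alpha)=-\cd(\alpha)$. Summing the perturbation series \eqref{DefPhi}, and including the matrix trace in $\Str$, we get
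\[
\Ch_\Dirac(c(A,\alpha))=\Str\bigl(\cd(\alpha)e^{-\Ds_A^2}\bigr).
\]
The local index theorem \cite[Thm.~4.1]{BGV}, applied on $X\times S^1$ if $n$ is odd, gives in our normalization
\begin{equation}\label{LocalIndex}
\lim_{t\to0}t^{|\alpha|/2}\Str\bigl(\cd(\alpha)e^{-t\Ds_A^2}\bigr)=(2\pi)^{-n/2}\int_X\widehat A(X)\wedge\tr(\alpha e^{-R}).
\end{equation}

Let $n$ be even. For a smooth field $p$ of orthogonal projections, take $A=[p,dp]$ and $c=c(A,p)$. Then $dp+[A,p]=0$, so $\rho(c)$ is closed by \eqref{dBC}. Also $p$ commutes with $\Ds_A$, so $\Str(pe^{-t\Ds_A^2})$ is independent of $t$, and \eqref{LocalIndex} evaluates $\Ch_\Dirac(c)$. The Chern character forms $\tr(pe^{-R})$ span $H^{\mathrm{even}}(X;\C)$.

Let $n$ be odd. For a smooth map $u$ from $X$ to a unitary group, take $a=u^{-1}du$, $A_s=sa$ and $c=\int_0^1c(A_s,a)\dd s$. Since $da+[A_s,a]=\partial_sR_s$, the right hand side of \eqref{dBC} for $c(A_s,a)$ is $-\partial_s\tr U^s_{0,1}$. For $s=0$ and $s=1$, the connection is gauge trivial and $U^s_{0,1}=1$. Hence $\rho(c)$ is closed. As in \cite{Getzler}, we use that $\Str$ is an ordinary trace for odd $n$, so that
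\[
\partial_t\Bigl(\sqrt t\,\Str\bigl(\cd(a)e^{-t\Ds_{A_s}^2}\bigr)\Bigr)=\frac1{2\sqrt t}\,\partial_s\Str\bigl(\Ds_{A_s}e^{-t\Ds_{A_s}^2}\bigr).
\]
The right hand side integrates to zero over $s\in[0,1]$, because $\Ds_{A_1}=u^{-1}\Ds u$. So \eqref{LocalIndex} again evaluates $\Ch_\Dirac(c)$. The odd Chern character forms $\int_0^1\tr(ae^{-R_s})\dd s$ span $H^{\mathrm{odd}}(X;\C)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmLocalization}]
The even and odd parts of $\theta$ are closed. Both $\INT_{\eps,M}$ and the integral over $X$ vanish on forms whose parity differs from that of $n$, so we may assume that $\theta$ has the parity of $n$. Choose $c$ as in Prop.~\ref{PropBC} for the class of $\theta|_X$. By Lemma~\ref{LemFixed}, $\INT_{\eps,M}(\theta)=\INT_{\eps,M}(\rho(c))$. By Thm.~\ref{ThmSusy}, this number is independent of $(\eps,M)$, and Thm.~\ref{ThmComparison} identifies it as
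\[
\Ch_\Dirac(c)=(2\pi)^{-n/2}\int_X\widehat A(X)\wedge\theta|_X .
\]
This value does not involve the auxiliary choices, so $\theta$ is integrable.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Atiyah} M.~F. Atiyah, Circular symmetry and stationary-phase approximation, \emph{Ast\'erisque} 131 (1985).
\bibitem{BvN} F. Bastianelli, P. van Nieuwenhuizen, \emph{Path Integrals and Anomalies in Curved Space}, Cambridge University Press, 2006.
\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.
\bibitem{Bismut} J.-M. Bismut, Index theorem and equivariant cohomology on the loop space, \emph{Comm. Math. Phys.} 98 (1985), 213--237.
\bibitem{BG} S. Boldt, B. G\"uneysu, Feynman-Kac formula for perturbations of order $\le1$, and noncommutative geometry, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023).
\bibitem{CG} S. Cacciatori, B. G\"uneysu, Odd characteristic classes in entire cyclic homology and equivariant loop space homology, arXiv:1805.07449.
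\bibitem{FS} D. Fine, S. Sawin, Rigorous path integrals for supersymmetric quantum mechanics: completing the path integral proof of the index theorem, arXiv:1805.00399.
\bibitem{Getzler} E. Getzler, The odd Chern character in cyclic homology and spectral flow, \emph{Topology} 32 (1993).
\bibitem{GJP} E. Getzler, J.~D.~S. Jones, S. Petrack, Differential forms on loop spaces and the cyclic bar complex, \emph{Topology} 30 (1991).
\bibitem{GL} B. G\"uneysu, M. Ludewig, The Chern character of $\vartheta$-summable Fredholm modules over dg algebras and localization on loop space, \emph{Adv. Math.} 395 (2022), 108143.
\bibitem{GM} B. G\"uneysu, J. Miehe, Fermionic Dyson expansions and stochastic Duistermaat-Heckman localization on loop spaces, arXiv:2410.14034.
\bibitem{HL} F. Hanisch, M. Ludewig, A rigorous construction of the supersymmetric path integral associated to a compact spin manifold, arXiv:1709.10027.
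\bibitem{HL2} F. Hanisch, M. Ludewig, The fermionic integral on loop space and the Pfaffian line bundle, arXiv:1709.10028.
\bibitem{Hsu} E.~P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.
\bibitem{JP} J.~D.~S. Jones, S. Petrack, The fixed point theorem in equivariant cohomology, \emph{Trans. Amer. Math. Soc.} 322 (1990).
\bibitem{Leandre} R. L\'eandre, Stochastic equivariant cohomologies and cyclic cohomology, \emph{Ann. Probab.} 33 (2005), arXiv:math/0507461.
\bibitem{Lott} J. Lott, Supersymmetric path integrals, \emph{Comm. Math. Phys.} 108 (1987).
\bibitem{Survey} M. Ludewig, Construction of the supersymmetric path integral: a survey, arXiv:1910.13019.
\bibitem{LY} M. Ludewig, Z. Yi, A short proof of the localization formula for the loop space Chern character of spin manifolds, arXiv:2010.05892.
\bibitem{Paradan} P.-E. Paradan, Formules de localisation en cohomologie \'equivariante, \emph{Compositio Math.} 117 (1999).
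\bibitem{Wilson} S.~O. Wilson, A loop group extension of the odd Chern character, arXiv:1311.6393.
\bibitem{WZ} E. Wong, M. Zakai, On the convergence of ordinary integrals to stochastic integrals, \emph{Ann. Math. Statist.} 36 (1965).
\end{thebibliography}

\end{document}
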